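\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{remark}
\newtheorem{examples}[theorem]{\bf Examples}
\newtheorem{problem}[theorem]{\bf Problem}

\begin{document}

\title{$7$--Arc Connected Graphs by Counting Half--Edges}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A space is {\it $n$--arc connected} ($n$--ac) if each set of at most $n$ of its points lies on an arc. Espinoza, Gartside and Mamatelashvili proved that there are exactly six $7$--ac graphs, and that these are $n$--ac for every $n$. We give a short proof, in which one count of half--edges is applied twice. Their characterization of $\aleph_0$--ac continua is also given a shorter proof.
\end{abstract}

\maketitle

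\section{Introduction}

A space $X$ is {\it $n$--arc connected}, or {\it $n$--ac}, if each subset of $X$ with at most $n$ points lies on an arc in $X$, that is, on a homeomorphic copy of $[0,1]$. It is {\it $\omega$--ac} if the same is true of each finite subset, and {\it $\aleph_0$--ac} if it is true of each countable subset. These properties were introduced by Espinoza, Gartside and Mamatelashvili \cite{egm}, whose main theorem determines the $7$--ac graphs. Our aim is to prove that theorem as simply as we can.

A {\it graph} is a finite connected $1$--complex with at least one edge. Loops and multiple edges are allowed. Intervals always have more than one point.

\begin{examples}\label{exs} \

\begin{itemize}
\item[(A)] For each row of the table, take the closure of $J$ in $[-\infty,+\infty]$ and make the identifications shown. The result is the graph named on the left, and the quotient map restricts to a continuous bijection from $J$ onto it.

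\medskip
\begin{center}
\begin{tabular}{lll}
graph & $J$ & identifications \\ \hline
arc & $[0,1]$ & none \\
simple closed curve & $[0,+\infty)$ & $+\infty\sim 0$ \\
lollipop & $[0,+\infty)$ & $+\infty\sim 1$ \\
figure eight & $(-\infty,+\infty)$ & $-\infty\sim 0$, \ $+\infty\sim 0$ \\
dumbbell & $(-\infty,+\infty)$ & $-\infty\sim -1$, \ $+\infty\sim 1$ \\
theta curve & $(-\infty,+\infty)$ & $-\infty\sim 1$, \ $+\infty\sim -1$
\end{tabular}
\end{center}
\medskip

\item[(B)] With the long line in place of the real line, the last five rows define the {\it long circle}, {\it long lollipop}, {\it long figure eight}, {\it long dumbbell} and {\it long theta curve}.
\end{itemize}
\end{examples}

In Section~\ref{omegag} we prove the main theorem of \cite{egm} directly from the definitions.

\begin{theorem}[\cite{egm}]\label{main1}
Let $G$ be a graph. Each of these conditions implies the others:
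\begin{itemize}
\item[1)] $G$ is $7$--ac,
\item[2)] $G$ is $\omega$--ac,
\item[3)] some interval of the real line maps onto $G$ by a continuous bijection,
\item[4)] $G$ is homeomorphic to one of the six graphs in Example~(A).
\end{itemize}
\end{theorem}

The number $7$ cannot be lowered, since $K_{3,3}$ is $6$--ac \cite{egm}. Continuous injective images of the line had been studied earlier by Lelek and McAuley \cite{lelek}.

The substance of the theorem is that 1) implies 4). The proof in \cite{egm} starts from a lemma locating an end of any arc which visits the three legs of a triod. Three separate arguments then exclude a vertex of degree at least five, three branch points, and two branch points of degree at least four. Finally the terminal edges are stripped off, the possible remaining graphs are listed, and the ways of putting the edges back are examined. Gartside, Mamatelashvili and Pitz \cite{gmp} extend that argument to infinite graphs, and Gartside and Pitz \cite{gp} rely on it for compactifications of graphs.

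We keep two ideas from \cite{egm}: shortening an arc until it ends at marked points, and the choice of seven points around three branch points \cite[Theorem~2.12]{egm}. The change is that we count the {\it half--edges which the arc omits}. A marked point can lie between two branch points, and this causes the case distinctions in the proof of that theorem. A half--edge belongs to just one vertex, so the omissions at different vertices add up. The same count bounds the number of edges; this second bound is also an instance of the separation criterion in \cite[Lemma~2.3.3]{gmp}. We are left with graphs having at most three edges, and neither large degrees nor terminal edges need any treatment of their own.

In Section~\ref{aleph0}, which is not needed for Theorem~\ref{main1}, we prove the companion result for countable sets.

\begin{theorem}[\cite{egm}]\label{main2}
Let $K$ be a Hausdorff continuum. Each of these conditions implies the others:
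\begin{itemize}
\item[1)] $K$ is $\aleph_0$--ac,
\item[2)] some closed interval of the long line maps onto $K$ by a continuous bijection,
\item[3)] $K$ is an arc or is homeomorphic to one of the five spaces in Example~(B).
\end{itemize}
\end{theorem}

Here \cite{egm} uses Zorn's Lemma to build the bijection and the Pressing Down Lemma to identify its image. We order $K$ directly, and then use a limit of a sequence. The further results of \cite{egm}, on Borel complexity, are not considered in this paper.

\section{Characterizations}

\subsection{$\omega$--ac Graphs}\label{omegag}

Three implications of Theorem~\ref{main1} are immediate, as in \cite{egm}. Example~(A) shows that 4) implies 3). If $f$ is a continuous bijection from an interval $J$ onto $G$, then any finite subset of $G$ lies in $f([s,t])$ for some $s<t$ in $J$, and this set is an arc. So 3) implies 2), and 2) trivially implies 1).

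To prove that 1) implies 4), cut each edge of $G$ at an interior point, its {\it midpoint}, into two {\it halves}. Each half is {\it attached} to exactly one vertex of $G$. A {\it branch point} is a vertex with at least three halves attached. We present $G$ with as few edges as possible. Then
\begin{equation}\tag{$*$}\label{star}
\text{a vertex lying on two different edges is a branch point,}
\end{equation}
since otherwise those two edges could be merged into one.

An arc whose ends are midpoints is a path, in the combinatorial sense, made of halves. Indeed, it meets the interior of any half in a set which is both closed and open in that interior, so it contains every half that it enters.

\begin{lemma}\label{count}
Suppose the midpoints of $m\ge 2$ edges lie on an arc. Then we can discard two of the $2m$ halves of these edges so that the rest are all attached to branch points, with at most two at each.
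\end{lemma}

\begin{proof}
Let $\alpha$ be the subarc from the first of the $m$ midpoints to the last. The path $\alpha$ uses one half at each of its two ends, and both halves at each of the other $m-2$ midpoints. Discard the two unused halves.

Let $v$ be the vertex of a remaining half. Then $v$ lies on $\alpha$ and is not an end of it, so $\alpha$ uses exactly two halves at $v$. These belong to different edges, because an arc contains no loop. By \eqref{star}, $v$ is a branch point.
\end{proof}

\begin{theorem}\label{six}
Every $7$--ac graph is one of the six graphs in Example~(A).
\end{theorem}

\begin{proof}
Let $G$ be $7$--ac, with $b$ branch points and $e$ edges.

\smallskip
{\it First, $b\le 2$.} Suppose not. By \eqref{star}, every vertex on a path between two branch points is a branch point, so the branch points span a connected subgraph. Hence there are edges $uv$ and $vw$, where $u,v,w$ are distinct branch points. Choose three halves at each of $u$, $v$ and $w$, including the four halves of $uv$ and $vw$.

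\begin{center}
\begin{tikzpicture}[vertex/.style={circle,fill=black,inner sep=0mm,minimum size=1.6mm},
midpt/.style={circle,draw,fill=white,inner sep=0mm,minimum size=1.6mm}]
\draw (0,0) -- (4,0);
\draw (-0.8,0.5) -- (0,0) -- (-0.8,-0.5);
\draw (4.8,0.5) -- (4,0) -- (4.8,-0.5);
\draw (2,0) -- (2,0.8);
\node[vertex,label=below:$u$] at (0,0) {};
\node[vertex,label=below:$v$] at (2,0) {};
\node[vertex,label=below:$w$] at (4,0) {};
\foreach \x/\y in {-0.8/0.5,-0.8/-0.5,1/0,2/0.8,3/0,4.8/0.5,4.8/-0.5}
  \node[midpt] at (\x,\y) {};
\end{tikzpicture}
\end{center}

These nine halves belong to at most seven edges, so Lemma~\ref{count} applies to those edges. At least seven of the nine survive the discarding, yet at most two survive at each of $u$, $v$ and $w$. This is a contradiction.

\smallskip
{\it Second, $e\le b+1$.} Otherwise apply Lemma~\ref{count} to $b+2\le 4$ edges. It leaves $2b+2$ halves at $b$ branch points, with at most two at each, again a contradiction.

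\smallskip
Counting all halves now gives $3b\le 2e\le 2b+2$, and we read off the graphs.
\begin{itemize}
\item If $b=0$ then $e=1$, and $G$ is the arc or the simple closed curve.
\item If $b=1$ then $e=2$, and three or four of the four halves are attached to the branch point. So $G$ is the lollipop or the figure eight.
\item If $b=2$ then $e=3$, and each branch point has three of the six halves. A loop takes two, so the branch points are joined by one edge or by three. So $G$ is the dumbbell or the theta curve.\qedhere
\end{itemize}
\end{proof}

This completes the proof of Theorem~\ref{main1}.

\subsection{$\aleph_0$--ac Continua}\label{aleph0}

The {\it long ray} $R$ is $\omega_1\times[0,1)$ with the lexicographic order and the order topology. The {\it long line} $L$ is formed by joining $R$ at its least point, $0$, to a reversed copy. Adding two ends $\pm\infty$ makes $L$ compact. We use two standard facts: countable subsets of $L$ are bounded, and $[s,t]$ is order isomorphic to the real unit interval whenever $s<t$ in $L$. By the second, any two finite subsets of $L$ of equal size are related by an order automorphism of $L$.

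In Theorem~\ref{main2}, the construction in Example~(B) shows that 3) implies 2). A countable subset of a closed interval $J$ of $L$ lies in an arc $[s,t]\subseteq J$, so 2) implies 1). The next two propositions give the converses. In the first, once the order has been defined, the long ray is recognized as in the classical classification of non--metrizable $1$--manifolds.

\begin{proposition}\label{order}
If a Hausdorff space $K$ is $\aleph_0$--ac, then some closed interval of $L$ maps onto $K$ by a continuous bijection.
\end{proposition}

\begin{proof}
Fix distinct points $p,q$ of $K$. Let $\mathcal{A}$ be the family of arcs containing both, each carrying the natural order in which $p<q$. This family covers $K$. Any two members lie in a third, because an arc containing a countable dense subset of their union is closed, and so contains the union. If $A\subseteq B$ are members, then $A$ is an interval of $B$ with the induced order. So these orders combine into a linear order on $K$ in which every member of $\mathcal{A}$ is an interval. In this order every countable set is bounded, and for $x<y$ the interval $[x,y]$ is an arc with its natural order.

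Consider $K^+=\{x : x\ge p\}$. If it has a greatest point, it is an arc. If not, define $x_\xi$ for $\xi<\omega_1$ by setting $x_0=p$, choosing $x_{\xi+1}>x_\xi$, and taking suprema at limit ordinals. Each supremum exists because the earlier terms lie in an arc $[p,y]$. The whole sequence is unbounded, since no arc contains uncountably many disjoint non--empty open intervals. For $x\ge p$, the least $\eta$ with $x_\eta>x$ is a successor, so the intervals $[x_\xi,x_{\xi+1})$ partition $K^+$. Each is order isomorphic to $[0,1)$, and hence $K^+$ is order isomorphic to $R$.

Likewise $\{x : x\le p\}$ is, as an ordered set, a point, an arc or a reversed copy of $R$. Thus there is an order isomorphism $f$ from a closed interval $J$ of $L$ onto $K$. Every point of $J$ has a neighborhood in $J$ of the form $[s,t]$. There $f$ is an order isomorphism between arcs, and so is continuous.
\end{proof}

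The second proposition uses the familiar argument that two closed unbounded subsets of $\omega_1$ must meet.

\begin{proposition}\label{images}
Let $f$ be a continuous bijection from a closed interval $J$ of $L$ onto a compact Hausdorff space $K$. Then $K$ is an arc or one of the spaces in Example~(B).
\end{proposition}

\begin{proof}
If $J$ is bounded then $K$ is an arc, so we may take $J$ to be $R$ or $L$. We claim that $f$ has a limit at $+\infty$. By compactness, some point $y$ lies in the closure of $f([t,+\infty))$ for every $t$ in $J$. Let $U$ be an open neighborhood of $y$, and choose a closed neighborhood $C\subseteq U$ of $y$. The sets $f^{-1}(C)$ and $f^{-1}(K\setminus U)$ are closed and disjoint, and the first is unbounded above. If the second were too, some increasing sequence would alternate between them. Being countable, it would be bounded, and its limit would lie in both sets. So $f(t)\in U$ for all large $t$, as claimed. The same holds at $-\infty$ when $J=L$.

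Hence $f$ extends continuously to the closure of $J$ in $L\cup\{\pm\infty\}$. This closure is compact, so the extension is a quotient map. It identifies each added end with a point of $J$, and identifies no two points of $J$. If $J=R$, then $+\infty$ is identified with $0$ or with a positive point, giving the long circle or the long lollipop. If $J=L$, say $-\infty\sim s$ and $+\infty\sim t$. Then $K$ is the long figure eight, long dumbbell or long theta curve according as $s=t$, $s<t$ or $s>t$.
\end{proof}

\section{Open Problems}

Gartside, Mamatelashvili and Pitz \cite[Theorem~3.4.1]{gmp} show that a graph which is not $7$--ac is $6$--ac exactly when, with vertices of degree two suppressed, it is $3$--regular and $3$--connected, and deleting six edges never leaves four or more components. They construct the required arcs by a case analysis. Lemma~\ref{count} only gives obstructions to arcs, so it does not replace that construction.

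\begin{problem}
Find a proof of the characterization of $6$--ac graphs which is comparable in length to the proof of Theorem~\ref{six}.
\end{problem}

\begin{thebibliography}{9}

\bibitem{egm} B. Espinoza, P. Gartside and A. Mamatelashvili, {\it $n$--Arc connected spaces}, Colloq. Math. {\bf 130} (2013), 221--240; arXiv:1209.5451.

\bibitem{gmp} P. Gartside, A. Mamatelashvili and M. Pitz, {\it $n$--Arc connected graphs}, Colloq. Math. {\bf 171} (2023), 19--47. Results are numbered as in arXiv:1801.00179.

\bibitem{gp} P. Gartside and M. Pitz, {\it $n$--arc and $n$--circle connected graph--like spaces}, arXiv:1807.02094.

\bibitem{lelek} A. Lelek and L. F. McAuley, {\it On hereditarily locally connected spaces and one--to--one continuous images of a line}, Colloq. Math. {\bf 17} (1967), 319--324.

\end{thebibliography}

\end{document}
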